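\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Multi-Matrix Models with Convex Hard Walls and the Lower Tail of the Largest Eigenvalue}
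\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the large $N$ limit of multi-matrix models
\[
\mu_N(dX)=Z_N^{-1}\,1_{K_N}(X)\,e^{-N^2\tr P(X)}\,dX ,
\]
in which the potential is convex and the wall $K_N$ is a bounded free spectrahedron, a projection of one, or a uniform limit of such projections. The free energy converges. The noncommutative moments converge if the potential is uniformly convex or zero. For general matrix convex walls the free energy need not converge. For independent GUE matrices $G_i$ and Hermitian matrices $A_i$ of fixed size, we prove that
\[
\PP\Big(\lambda_{\max}\Big(A_0\otimes1+\sum_iA_i\otimes G_i\Big)\le\lambda\Big)=e^{-N^2(I(\lambda)+o(1))},
\]
where $I$ is the value of a convex control problem for free Brownian motion. We also obtain the lower tail for Gaussian matrices with a variance profile, and the existence of an exponential rate for the separability probability on $\C^k\otimes\C^N$.
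\end{abstract}

\textbf{AMS Classification subjects:} 60B20, 60F10, 46L54, 60H10, 47L07.\bigskip

{\small
\textbf{CONTENT}\smallskip

\quad1.\quad Introduction

\quad2.\quad Deterministic reflection problems

\qquad\qquad 2.1. Preliminaries

\qquad\qquad 2.2. Estimates independent of the dimension

\qquad\qquad 2.3. The limit of the projection

\quad3.\quad Reflected matrix diffusions

\qquad\qquad 3.1. Preliminaries

\qquad\qquad 3.2. The free limit

\qquad\qquad 3.3. Invariant measure and free energy

\quad4.\quad The uniform measure

\qquad\qquad 4.1. A transport inequality

\qquad\qquad 4.2. An example

\qquad\qquad 4.3. A counterexample

\quad5.\quad Lower tail of the largest eigenvalue

\qquad\qquad 5.1. Preliminaries

\qquad\qquad 5.2. Kronecker matrices

\qquad\qquad 5.3. Variance profiles
}

\section{Introduction}

The basic model of a Gaussian random matrix with block structure is the Kronecker matrix
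\begin{equation}\label{kron}
L(G)=A_0\otimes1+\sum_{i=1}^dA_i\otimes G_i ,
\end{equation}
where $A_0,\dots,A_d$ are fixed Hermitian $k\times k$ matrices and $G_1,\dots,G_d$ are independent $N\times N$ GUE matrices. Its largest eigenvalue converges to a number $\lambda_+$ \cite{HT}. To push it below $\lambda_+$ one must move a positive fraction of the spectrum. The lower tail problem is therefore to prove the existence of
\begin{equation}\label{tail}
\lim_{N\to\infty}N^{-2}\log\PP\big(\lambda_{\max}(L(G))\le\lambda\big),\qquad\lambda<\lambda_+,
\end{equation}
and to identify it. The event in (\ref{tail}) is a linear matrix inequality. So this is a case of the existence problem for the free energy of multi-matrix models (see \cite[Section 5.3]{Gu}), for a model with a hard wall:
\begin{equation}\label{model}
Z_N=\int_{K_N}e^{-N^2V(X)}dX,\qquad \mu_N(dX)=Z_N^{-1}1_{K_N}(X)e^{-N^2V(X)}dX .
\end{equation}
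For $V=0$ it is the problem of the asymptotic volume of a matrix convex set.

For one matrix the joint density of the eigenvalues is explicit. The limit (\ref{tail}) then follows from the work of G.~Ben Arous and A.~Guionnet \cite{BG}, and it was computed by D.~Dean and S.~Majumdar \cite{DM}. The volumes of Schatten balls were found by J.~Saint Raymond \cite{SR}. Additive deformations can be treated by spherical integrals \cite{GZ}. For variance profiles \cite{Hu,DGH}, and for Kronecker matrices in the recent work of A.~Guionnet, J.~Husson and J.~Reker \cite{GHR}, the largest eigenvalue satisfies a large deviation principle at speed $N$. Those rate functions are infinite to the left of the edge, and to our knowledge the existence of (\ref{tail}) has remained open.

For several matrices, P.~Biane, M.~Capitaine and A.~Guionnet \cite{BCG} proved a general large deviation upper bound at speed $N^2$. Limits are known for convex models without an active wall. A.~Guionnet and D.~Shlyakhtenko \cite{GS} obtained them from Langevin dynamics, and D.~Jekel \cite{Je} treated uniformly convex and semiconcave potentials. Y.~Dabrowski \cite{Da} and W.~Gangbo, D.~Jekel, K.~Nam and A.~Palmer \cite{GJNP} proved Laplace principles for classes of finite, continuous convex functionals. The indicator of a wall is outside these classes. Convexity alone is in fact not enough: Theorem \ref{tcounter} gives a matrix convex wall for which the free energy has no limit.

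We prove that $N^{-2}\log Z_N$ converges when $V$ is convex and $K$ can be approximated by projections of free spectrahedra (Theorem \ref{tgibbs}). The moments under $\mu_N$ converge if $V$ is uniformly convex, and also if $V=0$ (Theorem \ref{tunif}). We then prove that (\ref{tail}) exists for every Kronecker matrix and give a variational formula for it (Theorem \ref{ttail}).

The convergence of $\mu_N$ comes from the reflected Langevin equation. Its reflecting term is estimated by the argument of A.~R\u{a}\c{s}canu \cite{Ra} for Skorokhod problems in a triple $X\subset H\subset X^*$. We apply it to the operator, Hilbert--Schmidt and trace norms, where its constants do not depend on $N$. The use of conditional expectations and of stochastic control in convex matrix problems follows \cite{BCG,Da,GJNP}.

Section 2 contains the deterministic estimates, and Section 3 the limit of the reflected diffusion and of its invariant measure. Section 4 treats the uniform measure. Lower tails are the subject of Section 5.

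\section{Deterministic reflection problems}

\subsection{Preliminaries}

\textbf{A.} Let $H_N$ be the space of $d$-tuples of Hermitian $N\times N$ matrices. We write $\tr$ for the normalized trace, $|Y|_2=(\tr Y^*Y)^{1/2}$, and
\[
(X,Y)=\sum_i\tr X_iY_i,\quad |X|^2=(X,X),\quad \|X\|=\max_i\|X_i\|_{op},\quad \|X\|_1=\sum_i\tr (X_i^2)^{1/2}.
\]
The last two norms are dual to each other, and $|X|\le\sqrt d\,\|X\|$. Distances, gradients and projections refer to $|\cdot|$. We put $Q_N=\{\|X\|\le1\}$. Lebesgue measure $dX$, also denoted by $\vol$, is normalized so that $\gamma_N=e^{-N^2|X|^2/2}dX$ is a probability measure. This is the law of a GUE tuple $G^N$.

The same norms are used in a von Neumann algebra with a faithful normal tracial state $\tau$, and $W^*(x)$ is the von Neumann algebra generated by a tuple $x$. Polynomials are noncommutative. For each polynomial $p$,
\begin{equation}\label{lip}
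|p(X)-p(Y)|_2\le C(p,\rho)|X-Y|\qquad\text{if }\|X\|,\|Y\|\le\rho .
\end{equation}
Let $\chi_\rho$ truncate the spectrum of each component at $\pm\rho$. This is the projection onto $\{\|X\|\le\rho\}$. If $Y_-$ is the negative part of a self-adjoint $Y$, then $|Y_-|_2$ is the distance from $Y$ to the positive cone.

A sequence of matrix tuples $X^j$ \emph{converges in moments} to $x$ if $\sup_j\|X^j\|<\infty$ and $\tr p(X^j)\to\tau(p(x))$ for all polynomials $p$. By the GNS construction, every sequence bounded in $\|\cdot\|$ has a subsequence which converges in moments.\smallskip

\textbf{B.} A \emph{free convex body} is a sequence $K$ of compact sets $K_N\subset H_N$ with the following two properties. It is matrix convex:
\begin{equation}\label{mconv}
\sum_l\alpha_l^*X^l\alpha_l\in K_N\quad\text{if }X^l\in K_{N_l},\ \ \alpha_l\in\C^{N_l\times N},\ \ \sum_l\alpha_l^*\alpha_l\le1 .
\end{equation}
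Also, there are $r,R>0$ such that $rQ_N\subset K_N\subset RQ_N$ for all $N$.

A \emph{monic pencil} of size $k$ is an expression $\Lambda(Y)=1-\sum_iB_i\otimes Y_i$ with Hermitian $k\times k$ matrices $B_i$. It defines the \emph{free spectrahedron} $D_N=\{\Lambda(Y)\ge0\}$. If $D_1$ is bounded, compression to unit vectors shows that $D$ is a free convex body, and we call $D$ bounded. A \emph{shadow} is a sequence $S_N=T(D_N)$, where $D$ is a bounded free spectrahedron in $e$ variables and $T:\R^e\to\R^d$ is a linear surjection, applied to tuples. Our assumption on the wall is
\[
(H_1)\quad\left\{\begin{array}{l}
K\text{ is a free convex body, and for each }\varepsilon>0\text{ there is a shadow }S\\
\text{such that }S_N\subset K_N\subset(1+\varepsilon)S_N\text{ for all }N.
\end{array}\right.
\]

\textbf{C.} The potential is $V=\tr P$ for a self-adjoint polynomial $P$. Then $\nabla V$ is a tuple of self-adjoint polynomials which does not depend on $N$. We assume
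\[
(H_2)\quad \exists\,\kappa\ge0:\quad(\nabla V(X)-\nabla V(Y),X-Y)\ge\kappa|X-Y|^2\quad\text{for all }N\text{ and }X,Y\in K_N .
\]
Put $F=-\frac12\nabla V$, and fix $F_0$ with $\|F\|\le F_0$ on every $K_N$. The projection onto $K_N$ is denoted by $\Pi_N$. Assumptions $(H_1)$ and $(H_2)$ are in force in Sections 2 and 3.

\subsection{Estimates independent of the dimension}

\begin{definition}
Let $u_0\in K_N$, and let $M:[0,t_*]\to H_N$ be c\`adl\`ag with $M(0)=0$. A pair $(u,\eta)$ of c\`adl\`ag functions solves the Skorokhod problem with input $M$ if:

$d_1)$ $u(t)\in K_N$ and $u(t)+\eta(t)=u_0+\int_0^tF(u)\,d\theta+M(t)$ for all $t$;

$d_2)$ $\eta$ has bounded variation, $\eta(0)=0$, and $d\eta=n\,d|\eta|$, where $(n(t),u(t)-Y)\ge0$ for all $Y\in K_N$, for $d|\eta|$-almost all $t$.
\end{definition}

For continuous $M$ there is a unique continuous solution \cite{Ta,Ra}. By $d_2)$ and $(H_2)$, two solutions with the same continuous input satisfy
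\begin{equation}\label{contr}
|u(t)-\bar u(t)|\le e^{-\kappa t/2}|u_0-\bar u_0| .
\end{equation}
The next estimate adapts \cite[Section 2.2]{Ra} to inputs with jumps.

\begin{proposition}\label{psk}
Let $(u,\eta)$ and $(\bar u,\bar\eta)$ be solutions with the same initial point and with inputs $M$ and $\bar M$. Suppose that $0=t_0<\dots<t_\ell=t_*$, that $\|M(t)-M(t_i)\|\le r/4$ on each $[t_i,t_{i+1}]$, and that $\delta=\sup_t\|M(t)-\bar M(t)\|\le r/8$. Then
\[
\sup_t|u(t)-\bar u(t)|^2\le C\delta,\qquad C=C(d,r,R,F_0,t_*,\ell).
\]
\end{proposition}

\begin{proof}
A c\`adl\`ag function $z$ of bounded variation satisfies
\begin{equation}\label{chain}
|z(t)|^2\le|z(t')|^2+2\int_{(t',t]}(z,dz),
\end{equation}
since the difference of the two sides is the sum of the squares of the jumps. Write $\Var$ for total variation in $\|\cdot\|_1$. As $rQ_N\subset K_N$, condition $d_2)$ gives $r\|n\|_1\le(n,u)$.

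On $[t_i,t_{i+1}]$ take $z=u-M+M(t_i)$. Then $dz=F(u)dt-d\eta$ and $(z,n)\ge\frac r2\|n\|_1$. By (\ref{chain}),
\[
r\Var(\eta;(t_i,t_{i+1}])\le dR^2+2dF_0(R+r)(t_{i+1}-t_i).
\]
We used only $\|M-M(t_i)\|\le r/2$, so the same bound holds for $\bar\eta$. Hence $\zeta=\eta-\int_0^\cdot F(u)$ and $\bar\zeta=\bar\eta-\int_0^\cdot F(\bar u)$ have variation at most $C$.

Now take $m=M-\bar M$ and $z=u-\bar u-m=\bar\zeta-\zeta$. The measure $(u-\bar u,d\zeta-d\bar\zeta)$ is nonnegative by $d_2)$ and $(H_2)$. So (\ref{chain}) gives
\[
|z(t)|^2\le2\int_{(0,t]}(m,d\zeta-d\bar\zeta)\le2\delta(\Var\zeta+\Var\bar\zeta).
\]
Since $|m|\le\sqrt d\,\delta$, the estimate follows.
\end{proof}

For $h>0$ define $y^h(t)=y_j$ on $[jh,(j+1)h)$, where
\begin{equation}\label{scheme}
y_0=u_0,\qquad y_{j+1}=\Pi_N\big(y_j+hF(y_j)+M((j+1)h)-M(jh)\big).
\end{equation}

\begin{corollary}\label{cscheme}
Suppose that $\|M(t)-M(t')\|\le A|t-t'|^{1/8}$ on $[0,t_*]$. Then $\sup_t|u(t)-y^h(t)|^2\le Ch^{1/8}$ for $h\le h_0$, where $C$ and $h_0>0$ depend only on $A,d,r,R,F_0,t_*$.
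\end{corollary}

\begin{proof}
The function $y^h$ solves the Skorokhod problem with the input $\bar M(t)=M(jh)-(t-jh)F(y_j)$ on $[jh,(j+1)h)$. The jumps of $\bar\eta$ are the normal vectors removed by the projections. We have $\|M-\bar M\|\le Ah^{1/8}+F_0h$, and Proposition \ref{psk} applies.
\end{proof}

\subsection{The limit of the projection}

We first show that an approximate solution of a linear matrix inequality is close to an exact solution.

\begin{lemma}\label{lround}
Let $\Lambda$ be a monic pencil of size $k$ in $e$ variables, with spectrahedron $D$. For all $e$-tuples $Y,Y^0$ of Hermitian $N\times N$ matrices,
\[
\dist(Y,D_N)\le2|Y-Y^0|+\sqrt e\,k^2\,\|Y^0\|\,|\Lambda(Y)_-|_2 .
\]
\end{lemma}

\begin{proof}
Let $E$ be $k$ times the sum of the $k$ diagonal blocks of $\Lambda(Y)_-$. Then $|E|_2\le k^2|\Lambda(Y)_-|_2$. A positive $k\times k$ block matrix is at most $k$ times its block diagonal part, so $\Lambda(Y)_-\le1\otimes E$. With $w=(1+E)^{-1/2}$ we get
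\[
\Lambda(wYw)=(1\otimes w)(\Lambda(Y)+1\otimes E)(1\otimes w)\ge0 .
\]
Finally $|Y-wYw|\le2|Y-Y^0|+2\sqrt e\,\|Y^0\|\,|1-w|_2$, and $0\le1-w\le E/2$.
\end{proof}

\begin{proposition}\label{pproj}
Let $x$ be a $d$-tuple which is a limit in moments of matrix tuples. There is a self-adjoint tuple $\Pi x$ in $W^*(x)$, with $\|\Pi x\|\le R$, which has the following property. If $X^j\in H_{N_j}$, if $U^j$ are further Hermitian tuples, and if $(X^j,U^j)\to(x,u)$ in moments, then
\[
(X^j,U^j,\Pi_{N_j}X^j)\to(x,u,\Pi x)\quad\text{in moments.}
\]
\end{proposition}

\begin{proof}
\emph{Shadows.} Let $K=T(D)$, and let $\|Y\|\le R'$ on all $D_N$. Adding the blocks $1\pm Y_i/R'$ to the pencil does not change $D$. We may thus assume that $\Lambda(y)\ge0$ implies $\|y\|\le R'$ in every algebra. The set of self-adjoint tuples $y$ in $W^*(x)$ with $\Lambda(y)\ge0$ is then convex and weakly compact in $L^2$. Choose $y$ in it minimizing $|x-Ty|$. Put $\Pi x=Ty$ and $\rho=|x-Ty|$.

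We claim that
\begin{equation}\label{lower}
\liminf_j\dist(X^j,K_{N_j})\ge\rho .
\end{equation}
Write $\Pi_{N_j}X^j=TY^j$ with $Y^j\in D_{N_j}$. Take a subsequence which realizes the lower limit and along which $(X^j,Y^j)$ converges in moments, say to $(x,y')$. Then $\Lambda(y')\ge0$. The conditional expectation $\mathcal E$ onto $W^*(x)$ is completely positive and contracts $L^2$. Hence $\Lambda(\mathcal Ey')\ge0$ and $\rho\le|x-T\mathcal Ey'|\le|x-Ty'|$. This is (\ref{lower}).

Given $\varepsilon\in(0,1)$, choose a tuple $q$ of self-adjoint polynomials with $|q(x)-y|\le\varepsilon$. Then $|q(x)-\chi_{R'}(q(x))|\le\varepsilon$ and $|\Lambda(q(x))_-|_2\le C\varepsilon$. Apply Lemma \ref{lround} with $Y=q(X^j)$ and $Y^0=\chi_{R'}(Y)$. It gives $\widetilde X^j\in K_{N_j}$ with
\[
\limsup_j|\widetilde X^j-Tq(X^j)|\le C\varepsilon,\qquad\text{and so}\qquad\limsup_j|X^j-\widetilde X^j|\le\rho+C\varepsilon .
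\]
The projection onto a convex set satisfies
\begin{equation}\label{pyth}
|\widetilde X-\Pi_NX|^2\le|X-\widetilde X|^2-\dist(X,K_N)^2\qquad(\widetilde X\in K_N).
\end{equation}
Together with (\ref{lower}) this yields $\limsup_j|\Pi_{N_j}X^j-Tq(X^j)|\le C\sqrt\varepsilon$. Also $|\Pi x-Tq(x)|\le C\varepsilon$. The constants do not depend on $\varepsilon$. Both bounds remain true if $Tq$ is replaced by $\chi_{R''}\circ Tq$, where $R''=\max(R,\|\Pi x\|)$. The tuples $(X^j,U^j,\chi_{R''}(Tq(X^j)))$ converge in moments to $(x,u,\chi_{R''}(Tq(x)))$. Using (\ref{lip}) and letting $\varepsilon\to0$, we obtain the stated convergence. It implies $\|\Pi x\|\le R$.

\emph{The general case.} Let $S\subset K\subset(1+\varepsilon)S$, and let $\Pi^S$ be the projection for the shadow $S$. Since $\dist(X,S_N)\le\dist(X,K_N)+\varepsilon\sqrt dR$, inequality (\ref{pyth}) gives $|\Pi^S_{N_j}X^j-\Pi_{N_j}X^j|^2\le C\varepsilon$. For two such shadows, the first part gives $|\Pi^Sx-\Pi^{S'}x|=\lim_j|\Pi^S_{N_j}X^j-\Pi^{S'}_{N_j}X^j|$. So $\Pi^Sx$ converges in $L^2$ as $\varepsilon\to0$. Its limit $\Pi x$ has the required property by (\ref{lip}).
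\end{proof}

\section{Reflected matrix diffusions}

\subsection{Preliminaries}

\textbf{A.} Random tuples $X^N$ converge in moments \emph{in probability} if $\PP(\|X^N\|\le C)\to1$ for some $C$, and each $\tr p(X^N)$ converges in probability to a constant. By passing to almost surely convergent subsequences, we may apply Proposition \ref{pproj} to such tuples.\smallskip

\textbf{B.} Let $W^N$ be the Brownian motion in $H_N$ for which $W^N(1)$ has law $\gamma_N$. Let $s$ be a $d$-dimensional free Brownian motion, and put $\cA_t=W^*(s(\theta):\theta\le t)$. By Voiculescu's theorem \cite{Vo,AGZ}, the tuple $(W^N(t_1),\dots,W^N(t_m))$ converges in moments in probability to $(s(t_1),\dots,s(t_m))$, and the expected moments converge too. Moreover $\|G^N\|\to2$ in probability and $\sup_N\E\|G^N\|^4<\infty$ \cite{AGZ}.

Thus $\E\|W^N(t)-W^N(t')\|^4\le C|t-t'|^2$. By Kolmogorov's criterion, the $\frac18$-H\"older constant of $W^N$ on $[0,t_*]$ for the norm $\|\cdot\|$ has expectation bounded uniformly in $N$.\smallskip

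\textbf{C.} The solution of the Skorokhod problem with input $W^N$ is the reflected Langevin diffusion, and the measure $\mu_N$ in (\ref{model}) is invariant for it. To recall why, replace the convex function equal to $V/2$ on $K_N$ and to $+\infty$ elsewhere by its Moreau envelopes. The resulting diffusions have Gibbs invariant measures which tend to $\mu_N$ in total variation. Their paths converge to the reflected path \cite[Section 2.2]{Ra}.

\subsection{The free limit}

Let $u^N$ be the reflected diffusion started at $0$.

\begin{theorem}\label{tdyn}
The scheme (\ref{scheme}), with $u_0=0$ and with $\Pi,s$ in place of $\Pi_N,M$, is well defined. For each $t$ it converges in $L^2$, as $h\to0$, to a tuple $u(t)$ in $\cA_t$ with $\|u(t)\|\le R$. For all $t_1,\dots,t_m$,
\[
(W^N(t_i),u^N(t_i))_{i\le m}\to(s(t_i),u(t_i))_{i\le m}\quad\text{in moments, in probability.}
\]
\end{theorem}

\begin{proof}
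Let $y^{N,h}$ be the matrix scheme with input $W^N$, and let $y^h$ be the free scheme. Apply Proposition \ref{pproj} at each step, placing all earlier variables in $U^j$. By induction, $y^h(t)$ is well defined and belongs to $\cA_t$. Also, any finite family of the tuples $W^N(t)$ and $y^{N,h}(t)$, for various $t$ and $h$, converges jointly to its free counterpart.

Corollary \ref{cscheme}, the H\"older bound in B and the boundedness of $K$ give
\begin{equation}\label{unif}
\lim_{h\to0}\ \sup_N\ \E\sup_{t\le t_*}|u^N(t)-y^{N,h}(t)|=0 .
\end{equation}
The number $|y^h(t)-y^{h'}(t)|$ is the limit in probability of $|y^{N,h}(t)-y^{N,h'}(t)|$. So $y^h(t)$ is Cauchy in $L^2$. The last assertion follows from (\ref{unif}) and (\ref{lip}).
\end{proof}

\subsection{Invariant measure and free energy}

Put $P_0=\frac9{2r^2}\sum_iX_i^2$, $V_0=\tr P_0$ and $V_\theta=(1-\theta)V_0+\theta V$.

\begin{theorem}\label{tgibbs}
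Assume $(H_1)$ and $(H_2)$.

$c_1)$ If $\kappa>0$, then $\tau_V(p)=\lim_{t\to\infty}\tau(p(u(t)))$ exists for every polynomial $p$. If $X^N$ has law $\mu_N$, then $\tr p(X^N)\to\tau_V(p)$ in probability.

$c_2)$ For every $\kappa\ge0$,
\[
\lim_{N\to\infty}N^{-2}\log Z_N=d\log\frac r3-\int_0^1\tau_{V_\theta}(P-P_0)\,d\theta .
\]
\end{theorem}

\begin{proof}
Let $\bar u^N$ be the stationary reflected diffusion driven by $W^N$. By (\ref{contr}) and (\ref{lip}),
\[
|\tr p(\bar u^N(t))-\tr p(u^N(t))|\le C_pe^{-\kappa t/2}.
\]
The first trace has the law of $\tr p(X^N)$ for every $t$. The second converges in probability to $\tau(p(u(t)))$. Letting $N\to\infty$ and then $t\to\infty$ proves $c_1)$.

We have $Z_N(V_0)=(r/3)^{dN^2}\PP(rG^N/3\in K_N)$, and the probability tends to one. Next,
\[
\frac d{d\theta}N^{-2}\log Z_N(V_\theta)=-\int\tr(P-P_0)\,d\mu_N^{V_\theta}.
\]
The right side is bounded uniformly in $N$ and $\theta$. For $\theta<1$ the potential $V_\theta$ is uniformly convex, so this side converges by $c_1)$. Dominated convergence gives $c_2)$.
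\end{proof}

\section{The uniform measure}

\subsection{A transport inequality}

Let $m_N$ be the uniform probability measure on $K_N$. For $V=0$ the estimate (\ref{contr}) gives no decay. We replace it by an inequality which holds for every free convex body. Write $\cH$ for relative entropy and $\mathcal W_2$ for the quadratic Wasserstein distance associated with $|\cdot|$.

The recent preprint \cite{OA} reduces logarithmic Sobolev inequalities for log-concave measures, and hence transport inequalities, to subgaussian bounds on linear functionals. We do not use it. Our proof starts from the usual Jacobian computation for optimal transport (see \cite{CE}). Matrix convexity then lets us expand the set of midpoints without leaving $K_N$.

\begin{theorem}\label{ttrans}
There is a constant $C_d$ such that, for every free convex body $K$, every $N$ and every probability measure $\nu$ on $K_N$,
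\[
\mathcal W_2(\nu,m_N)^2\le C_dR^2N^{-2}\,\cH(\nu|m_N).
\]
\end{theorem}

\begin{proof}
By scaling take $R=1$. Assume that the entropy is finite, and put $\rho=d\nu/dm_N$ and $\omega=\vol K_N$. In this proof $C$ depends only on $d$. The symbols $\Tr$ and $\|\cdot\|_{HS}$ refer to linear operators on $H_N$.

\emph{Step 1. Midpoints.} Let $(X,Y)$ be an optimal coupling of $m_N$ and $\nu$. Then $Y\in\partial\varphi(X)$ for a proper lower semicontinuous convex function $\varphi$. The resolvent $J=(1+\partial\varphi)^{-1}$ is $1$-Lipschitz and is the gradient of a convex function. Hence $v(z)=z-J(2z)$ is $1$-Lipschitz, with a symmetric derivative almost everywhere. For $Z=(X+Y)/2$ we have
\[
X=Z-v(Z),\qquad Y=Z+v(Z).
\]
So $Z$ lies in the compact set $\Sigma=\{z:z\pm v(z)\in K_N\}$, on which $\|z\|\le1$ and $\|v(z)\|\le1$. Also $Z$ has a density $f$, because its Lipschitz image $X$ has one.

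If $\Theta$ is Lipschitz and $\Theta(Z)$ has density $g$, the area formula gives $\int_Bg(\Theta)|\det D\Theta|\ge\int_{\Theta(B)}g\ge\int_Bf$ for compact $B$. Thus $f\le g(\Theta)|\det D\Theta|$ almost everywhere. Multiply these inequalities for $\Theta(z)=z\pm v(z)$. Almost surely,
\begin{equation}\label{mid}
(\omega f(Z))^2\le\rho(Y)\det\big(1-Dv(Z)^2\big)\le\rho(Y)\,e^{-\|Dv(Z)\|_{HS}^2}.
\end{equation}

\emph{Step 2. An expanding map.} Let $0<\varepsilon\le1/d$. With $v=v(z)$, put
\[
b=\varepsilon\sum_jv_jz_j,\qquad a=1-b^*b,\qquad \Phi(z)_i=az_ia+b^*z_ib+av_ib+b^*v_ia .
\]
For $\alpha_\pm=(a\pm b)/\sqrt2$ we have $\Phi(z)=\sum_\pm\alpha_\pm^*(z\pm v)\alpha_\pm$. On $\Sigma$ we have $\|b\|\le1$, so $\sum_\pm\alpha_\pm^*\alpha_\pm=a^2+b^*b\le1$. Therefore $\Phi(\Sigma)\subset K_N$ by (\ref{mconv}). Expanding,
\begin{equation}\label{expand}
\Phi(z)_i=z_i+\varepsilon\sum_j(v_iv_jz_j+z_jv_jv_i)+\varepsilon^2q_i(z,v).
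\end{equation}
Here $q_i$ is a polynomial whose degree and coefficients are at most $C$, and each of its monomials contains at least two letters $v_j$. By (\ref{lip}), $\Phi(z)-z$ is $C\varepsilon$-Lipschitz on $\Sigma$. For small $\varepsilon$ the map $\Phi$ is thus injective on $\Sigma$. So $\int_\Sigma|\det D\Phi|\le\omega$, and
\begin{equation}\label{jac}
\E\,\frac{|\det D\Phi(Z)|}{\omega f(Z)}\le1 .
\end{equation}

\emph{Step 3. Its Jacobian.} At a point of $\Sigma$ where $v$ is differentiable, write
\[
D\Phi=1+E,\qquad E=\varepsilon E_0+\varepsilon^2E_1+\varepsilon E_2\,Dv .
\]
Here $E_0$ and $E_1$ are the partial derivatives in $z$ of the sum and of $q$ in (\ref{expand}), and $\varepsilon E_2$ is the partial derivative of (\ref{expand}) in $v$. After complexification, each $E_l$ is a $d\times d$ block operator. Its blocks are combinations, with coefficients at most $C$, of at most $C$ maps $H\mapsto wHw'$, where $w,w'$ are words in $z,v$. Such a map has operator norm at most $1$, Hilbert--Schmidt norm $N|w|_2|w'|_2$, and trace $N^2\tr w\,\tr w'$.

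In $E_2$ the word $ww'$ contains at least one letter $v_j$. In $E_0$ and $E_1$ it contains at least two. The $i$-th diagonal block of $E_0$ is $H\mapsto v_i^2H+Hv_i^2$. By H\"older's inequality,
\[
\Tr E_0=2N^2|v|^2,\qquad|\Tr E_1|\le CN^2|v|^2,\qquad\|E_l\|_{HS}\le CN|v|\quad(l=0,1,2).
\]
For small $\varepsilon$ the operator norm of $E$ is at most $1/2$. Then
\[
\log|\det D\Phi|\ge\Tr E-\|E\|_{HS}^2\ge(2\varepsilon-C\varepsilon^2)N^2|v|^2-C\varepsilon N|v|\,\|Dv\|_{HS}.
\]
Fix $\varepsilon=\varepsilon(d)$ so small that the right side is at least $\varepsilon N^2|v|^2-\frac12\|Dv\|_{HS}^2$. Now (\ref{mid}) and (\ref{jac}) give
\[
\E\big[e^{\varepsilon N^2|v(Z)|^2}\rho(Y)^{-1/2}\big]\le1 .
\]
By Jensen's inequality, $\varepsilon N^2\E|v(Z)|^2\le\frac12\cH(\nu|m_N)$. Since $Y-X=2v(Z)$, we may take $C_d=2/\varepsilon$.
\end{proof}

The volume radius $\vrad B$ of a set $B\subset H_N$ is the radius of the $|\cdot|$-ball with the same volume.

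\begin{theorem}\label{tunif}
Assume $(H_1)$. Then $N^{-2}\log\vol K_N$ has a finite limit, and $\vrad K_N$ has a limit in $(0,\infty)$. A uniformly distributed point of $K_N$ converges in moments, in probability.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{tgibbs} with $V=0$. The second is equivalent to it, since the unit ball has volume $(e/d+o(1))^{dN^2/2}$.

Let $\mu_N^\kappa$ be the measure (\ref{model}) for $V=\kappa|X|^2/2$. Its density with respect to $m_N$ is at most $e^{\kappa dR^2N^2/2}$. Theorem \ref{ttrans} gives $\mathcal W_2(\mu_N^\kappa,m_N)^2\le C\kappa$, uniformly in $N$. By (\ref{lip}), the variables $\tr p$ under these two measures can be coupled at $L^1$ distance at most $C_p\sqrt\kappa$. Apply Theorem \ref{tgibbs} to $\mu_N^\kappa$ and let $\kappa\to0$.
\end{proof}

\subsection{An example}

A state on $\C^k\otimes\C^N$ is a positive matrix of trace one. A positive matrix is separable if it is a sum of tensor products of positive matrices. Let $p_{k,N}$ be the proportion of states which are separable, for Lebesgue measure. The study of the volume of separable states began in \cite{ZHSL}; see \cite{AS} for estimates of its order of magnitude.

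\begin{corollary}
For every $k\ge2$ there is $c_k\in(0,\infty)$ such that $p_{k,N}=e^{-(c_k+o(1))N^2}$.
\end{corollary}

\begin{proof}
Let $d=k^2-1$, and let $B_1,\dots,B_d$ be a basis of the traceless Hermitian $k\times k$ matrices. Let $\Lambda$ be the corresponding monic pencil. Its spectrahedron $D$ is bounded. Let $K_N$ be the set of $X$ for which $\Lambda(X)$ is separable.

We use local filtering, as in \cite{LA}. For an invertible state $\sigma$ on $\C^N$, the map $X\mapsto k^{-1}(1\otimes\sigma^{1/2})\Lambda(X)(1\otimes\sigma^{1/2})$ is an affine bijection from $H_N$ onto the Hermitian matrices with partial trace $\sigma$. It takes $D_N$ onto the states and $K_N$ onto the separable states in this fibre. By Fubini's theorem, $p_{k,N}=\vol K_N/\vol D_N$.

To check $(H_1)$, put, for a convex set $\Delta\subset\R^d$,
\[
K_N(\Delta)=\Big\{\sum_lc^lE_l:\ c^l\in\Delta,\ E_l\ge0,\ \sum_lE_l=1\Big\}.
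\]
Then $K=K(D_1)$. Choose a polytope $\Delta\subset D_1\subset(1+\varepsilon)\Delta$, with vertices $c^1,\dots,c^q$. We get $K(\Delta)\subset K\subset(1+\varepsilon)K(\Delta)$, and only the vertices are needed in $K(\Delta)$. Choose $w_l>0$ with $\sum w_l=1$ and $\sum w_lc^l=0$. Write $E_l=w_l+Y_l$, where $Y_q=-\sum_{l<q}Y_l$. The inequalities $1+Y_l/w_l\ge0$ define a bounded free spectrahedron in $q-1$ variables. Its image under the surjection $Y\mapsto\sum_{l<q}(c^l-c^q)Y_l$ is $K(\Delta)$. So $(H_1)$ holds, and Theorem \ref{tunif} gives a finite $c_k$.

For positivity, recall that a uniform state is proportional to $\Gamma\Gamma^*$, where $\Gamma$ is a normalized square complex Ginibre matrix. By \cite{BN}, the limiting spectral distribution of the partial transpose of $\Gamma\Gamma^*$ charges $(-\infty,0)$ when $k\ge2$. Let $f(\Gamma)$ be the normalized trace of the negative part of this partial transpose. It has a positive limit in probability, and it vanishes if $\Gamma\Gamma^*$ is separable. Moreover $|f(\Gamma)-f(\Gamma')|\le C_k(|\Gamma|_2+|\Gamma'|_2)|\Gamma-\Gamma'|_2$. Hence $\{f=0\}$ stays at a fixed positive distance from a set of probability at least $1/2$. Gaussian concentration gives $c_k>0$.
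\end{proof}

\subsection{A counterexample}

The approximation property in $(H_1)$ cannot be dropped. The construction uses tuples of rapidly growing size with small tensor products, an idea of M.~Junge and G.~Pisier \cite{JP}.

\begin{theorem}\label{tcounter}
For $d=900$ there is a symmetric free convex body $K$ with
\[
\liminf_N\vrad K_N\le5,\qquad\limsup_N\vrad K_N\ge6 .
\]
\end{theorem}

\begin{proof}
For fixed $Y\in Q_m$, the theorem of Haagerup and Thorbj\o rnsen \cite{HT} gives, almost surely,
\[
\Big\|\sum_iG_i^N\otimes Y_i\Big\|\to\Big\|\sum_is_i(1)\otimes Y_i\Big\|\le2\Big\|\sum_iY_i^2\Big\|^{1/2}\le60 .
\]
The convergence is uniform on $Q_m$ by equicontinuity. We can therefore choose $1=n_0<n_1<\cdots$ so that $G^{n_j}/3$ belongs, with probability at least $1/2$, to
\[
T_j=\Big\{X\in Q_{n_j}:\ \Big\|\sum_iX_i\otimes Y_i\Big\|\le30\ \text{ for all }Y\in Q_m,\ m\le n_{j-1}\Big\}.
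\]
This set is compact, convex, symmetric and invariant under transposition. Let $n=dn_j^2$. The density of $G^{n_j}/3$ is at most $3^n$, and the unit ball has volume at most $(e/d)^{n/2}$. Hence $\vrad T_j\ge2^{-1/n}\cdot10/\sqrt e>6$. Define
\[
K_N=\Big\{X\in Q_N:\ \Big\|\sum_iX_i\otimes Y_i\Big\|\le30\ \text{ for all }Y\in T_j,\ j\text{ odd}\Big\}.
\]
This sequence satisfies (\ref{mconv}), and $\frac1{30}Q_N\subset K_N\subset Q_N$.

If $j\ne l$, $X\in T_j$ and $Y\in T_l$, then $\|\sum X_i\otimes Y_i\|\le30$, by the definition of the set with the larger index. So $K_{n_j}\supset T_j$ for even $j$.

Let $j$ be odd, $X\in K_{n_j}$ and $Y\in T_j$. Testing $\sum_iX_i\otimes Y_i^{\mathsf T}$ on the unit vector $n_j^{-1/2}\sum_le_l\otimes e_l$ gives $(X,Y)\le30$. Thus $K_{n_j}\subset30\,T_j^\circ$, where $T_j^\circ$ is the polar body. The Blaschke--Santal\'o inequality $\vrad T_j\cdot\vrad T_j^\circ\le1$ gives $\vrad K_{n_j}\le5$.
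\end{proof}

\section{Lower tail of the largest eigenvalue}

\subsection{Preliminaries}

\textbf{A.} We use F\"ollmer's description of Gaussian relative entropy; see \cite{Le}. If $\alpha$ is a progressively measurable drift and $W^N(1)+\int_0^1\alpha\,dt$ has law $\nu$, then
\begin{equation}\label{follmer}
N^{-2}\cH(\nu|\gamma_N)\le\frac12\,\E\int_0^1|\alpha|^2dt .
\end{equation}
Every $\nu$ of finite entropy arises in this way, with equality, on a suitable filtered probability space.\smallskip

\textbf{B.} Let $\cU_0$ be the space of step processes $\beta$ on $[0,1]$ whose value on each step is a $d$-tuple of self-adjoint polynomials in finitely many $s(\theta)$, with $\theta$ not later than the start of the step. Replacing $s$ by $W^N$ gives an adapted process $\beta^N$. Let $\cU$ be the completion of $\cU_0$ for the norm $(\int_0^1|\beta|^2dt)^{1/2}$. This is the space of square integrable self-adjoint processes adapted to $(\cA_t)$.

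Let $q$ be a tuple of self-adjoint polynomials in finitely many values of $s$. By freeness of the increments, its conditional expectation onto $\cA_t$ is a polynomial tuple $q_t$ in values of $s$ up to time $t$. If $W^N$ is a Brownian motion for a filtration $(\mathcal F_t)$, then
\begin{equation}\label{condexp}
\E\big|\E[q(W^N)|\mathcal F_t]-q_t(W^N)\big|^2\to0 .
\end{equation}
Indeed, let $\widetilde W^N$ agree with $W^N$ up to time $t$ and continue independently. The left side equals $\E((q-q_t)(W^N),(q-q_t)(\widetilde W^N))$. Its limit vanishes, because the two limiting processes are free with amalgamation over $\cA_t$.\smallskip

\textbf{C.} Let $g$ be a standard Gaussian vector conditioned on a convex set of positive probability. The Brascamp--Lieb variance inequality \cite{BL}, applied to the exponential tilts of $g$, gives
\begin{equation}\label{subg}
\E\, e^{\langle\theta,g-\E g\rangle}\le e^{\langle\theta,\theta\rangle/2}.
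\end{equation}
We combine such bounds with a standard net argument.

\begin{lemma}\label{lnet}
Let $E$ be a random Hermitian $n\times n$ matrix. Suppose that $\E e^{tn\langle\xi,E\xi\rangle}\le e^{n\delta^2t^2/2}$ for all real $t$ and all unit vectors $\xi$. Then $\PP(\|E\|>8\delta)\le e^{-n}$.
\end{lemma}

\begin{proof}
The sphere has a $\frac14$-net with at most $9^{2n}$ points, and $\|E\|\le2\max|\langle\xi,E\xi\rangle|$ over this net. Chernoff's inequality bounds the probability by $2\cdot9^{2n}e^{-8n}\le e^{-n}$.
\end{proof}

\subsection{Kronecker matrices}

Let $L$ be as in (\ref{kron}), and put
\[
\lambda_-=\inf_{c\in\R^d}\lambda_{\max}(L(c))\in[-\infty,\infty),\qquad\lambda_+=\max\operatorname{spec}L(s(1)).
\]
Compression to a unit vector of $\C^N$ shows that $\lambda_{\max}(L(X))\ge\lambda_-$ for all $X\in H_N$. Define
\begin{equation}\label{rate}
I(\lambda)=\inf\Big\{\frac12\int_0^1|\alpha|^2dt:\ \alpha\in\cU,\ \ L\Big(s(1)+\int_0^1\alpha\,dt\Big)\le\lambda\Big\}.
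\end{equation}
The inequality refers to the positive cone of $L^2(M_k(\C)\otimes\cA_1)$, which is closed and self-dual.

\begin{theorem}\label{ttail}
Let $A_0,\dots,A_d$ be arbitrary Hermitian matrices, and let $\lambda>\lambda_-$.

$c_1)$ $\displaystyle\lim_{N\to\infty}N^{-2}\log\PP\big(\lambda_{\max}(L(G^N))\le\lambda\big)=-I(\lambda)$.

$c_2)$ On $(\lambda_-,\infty)$ the function $I$ is finite and convex, and (\ref{rate}) has a unique minimizer. The function is strictly decreasing on $(\lambda_-,\lambda_+]$ and vanishes on $[\lambda_+,\infty)$.

$c_3)$ Conditioned on $\lambda_{\max}(L(G^N))\le\lambda$, the tuple $G^N$ converges in moments, in probability.
\end{theorem}

\begin{proof}
Put $D_N^\lambda=\{L(X)\le\lambda\}$ and $f_N(\lambda)=-N^{-2}\log\gamma_N(D_N^\lambda)$. Choose $c\in\R^d$ such that $\lambda-L(c)$ is positive definite. Congruence by $(\lambda-L(c))^{-1/2}\otimes1$ turns $\lambda-L(c+Y)$ into a monic pencil $\Lambda(Y)$. So $D^\lambda-c$ is a free spectrahedron, and it contains $rQ_N$ for some $r>0$. Since $\vol(rQ_N)\ge(r/3)^{dN^2}\PP(\|G^N\|\le3)$, the sequence $f_N(\lambda)$ is bounded.

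\emph{Step 1. $I(\lambda)\le\liminf_Nf_N(\lambda)$.} The measure $\gamma_N(\,\cdot\,|D_N^\lambda)$ has relative entropy $N^2f_N(\lambda)$. By A there are drifts $\alpha^N$ with
\[
X^N=W^N(1)+\int_0^1\alpha^Ndt\in D_N^\lambda,\qquad\frac12\E\int_0^1|\alpha^N|^2dt=f_N(\lambda).
\]
Take limits along a free ultrafilter for which $f_N(\lambda)$ tends to its lower limit $\iota$. By the Cauchy--Schwarz inequality and Voiculescu's theorem,
\[
\beta\mapsto\lim\E\int_0^1(\alpha^N,\beta^N)\,dt
\]
is a well defined linear functional on $\cU_0$, of norm at most $\sqrt{2\iota}$. Let $\alpha\in\cU$ represent it, and put $x=s(1)+\int_0^1\alpha\,dt$. We claim that, for $q$ as in B,
\begin{equation}\label{weak}
\lim\E(X^N,q(W^N))=(x,q(s)).
\end{equation}
By adaptedness, we may replace $q(W^N)$ by $\E[q(W^N)|\mathcal F_t]$ in its pairing with $\alpha^N(t)$. Likewise we may replace $q(s)$ by $q_t(s)$ in its pairing with $\alpha(t)$. Both processes have orthogonal increments. Replacing $t$ by $\lfloor mt\rfloor/m$ therefore changes them by at most $C_q/\sqrt m$ in $L^2$ over $[0,1]$, uniformly in $N$. For the resulting step processes, convergence follows from (\ref{condexp}) and the definition of $\alpha$. Letting $m\to\infty$ proves (\ref{weak}).

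Let $B$ be a $k\times k$ matrix of polynomials in values of $s$. Then
\[
\E\tr\big[(\lambda-L(X^N))B(W^N)B(W^N)^*\big]\ge0 .
\]
This expression is affine in $X^N$, with polynomial coefficients. By (\ref{weak}), $\lambda-L(x)$ pairs nonnegatively with $B(s)B(s)^*$. By Kaplansky's theorem these elements are dense in the positive cone. So $L(x)\le\lambda$, and $I(\lambda)\le\iota$.

In particular $I$ is finite on $(\lambda_-,\infty)$. The constraint in (\ref{rate}) is closed and convex in $(\alpha,\lambda)$. Hence $I$ is convex and continuous there, and the minimizer exists and is unique. Thus $I(\lambda)=0$ exactly when $\alpha=0$ is admissible, that is, when $\lambda\ge\lambda_+$. With convexity this proves $c_2)$.

\emph{Step 2. A soft wall.} For $0<\delta\le1$ put
\[
U(X)=\tfrac12|X|^2+\tfrac1{2\delta}\dist(X,D_N^\lambda)^2,\qquad Z_N^\delta=\int e^{-N^2U}dX .
\]
We show that
\begin{equation}\label{soft}
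\limsup_N\,(-N^{-2}\log Z_N^\delta)\le I(\lambda).
\end{equation}
Let $\alpha$ be the minimizer in (\ref{rate}). For $\beta\in\cU_0$ put $Y^N=W^N(1)+\int_0^1\beta^Ndt$ and $y=s(1)+\int_0^1\beta\,dt-c$. The Gibbs variational inequality and (\ref{follmer}) give
\[
-N^{-2}\log Z_N^\delta\le\frac12\E\int_0^1|\beta^N|^2dt+\frac1{2\delta}\E\dist(Y^N,D_N^\lambda)^2 .
\]
Apply Lemma \ref{lround} to $Y^N-c$ and to its truncation at $\rho$. Since all expected moments converge,
\[
\limsup_N\big(\E\dist(Y^N,D_N^\lambda)^2\big)^{1/2}\le2|y-\chi_\rho(y)|+\sqrt d\,k^2\rho\,|\Lambda(y)_-|_2 .
\]
Let $\beta\to\alpha$ in $\cU$. Then $y$ converges in $L^2$ to a tuple on which $\Lambda\ge0$, so the last term tends to zero. The first term on the right tends to zero when we then let $\rho\to\infty$. This proves (\ref{soft}).

\emph{Step 3. From the soft wall to the hard wall.} Let $\nu=(Z_N^\delta)^{-1}e^{-N^2U}dX$, and let $\Pi$ now be the projection onto $D_N^\lambda$. The gradient $\nabla U(X)=X+(X-\Pi X)/\delta$ is $(2/\delta)$-Lipschitz. Hence $U(X-\Theta)\le U(X)-(\nabla U(X),\Theta)+|\Theta|^2/\delta$. Translation invariance of $dX$ gives
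\[
\int e^{N^2(\nabla U,\Theta)}d\nu\le e^{N^2|\Theta|^2/\delta}\qquad(\Theta\in H_N).
\]
Take one component of $\Theta$ equal to $t\xi\xi^*$ and the others zero. Lemma \ref{lnet} shows that $\|\nabla U\|\le8\sqrt{2/\delta}$ with $\nu$-probability at least $1-de^{-N}$. Since $(1+\delta)X=\Pi X+\delta\nabla U(X)$, on this event
\[
(1+\delta)L(X)=L(\Pi X)+\delta L(\nabla U(X))\le\lambda+C\sqrt\delta .
\]
Fix $\lambda'>\lambda$. For a small fixed $\delta$ and all large $N$ we obtain $\nu(D_N^{\lambda'})\ge1/2$. Therefore $Z_N^\delta\le2\gamma_N(D_N^{\lambda'})$, and (\ref{soft}) gives $\limsup_Nf_N(\lambda')\le I(\lambda)$. Let $\lambda$ increase to $\lambda'$. The continuity of $I$ and Step 1 prove $c_1)$.

\emph{Step 4. The conditioned tuple.} Let $X$ have law $\gamma_N(\,\cdot\,|D_N^\lambda)$. By unitary invariance $\E X$ is a scalar tuple. The Gibbs variational inequality for linear functionals gives $|\E X|^2\le2f_N(\lambda)$. So (\ref{subg}) and Lemma \ref{lnet} provide an $R$, independent of $N$, with $\PP(\|X-c\|\le R)\to1$. Conditioned on this event, $X-c$ has the law (\ref{model}) with $K_N=(D_N^\lambda-c)\cap RQ_N$ and $V(Y)=|Y+c|^2/2$. This wall is a bounded free spectrahedron, and Theorem \ref{tgibbs} gives $c_3)$.
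\end{proof}

\begin{remark}\upshape
If the $A_i$ are real and the $G_i$ are GOE matrices with the same semicircular limit, the limit in $c_1)$ is $-I(\lambda)/2$. The reference density is then proportional to $e^{-N^2|X|^2/4}$, so the right side of (\ref{follmer}) is halved. Steps 1--3 apply with $N^2/2$ in place of $N^2$, and with real vectors $\xi$. In Step 2 one replaces $\beta^N$ by its entrywise real part. This increases neither the energy nor the distance to $D_N^\lambda$, because that set is convex and invariant under complex conjugation.
\end{remark}

\subsection{Variance profiles}

For a symmetric $n\times n$ array $v$ of nonnegative numbers, let $\Gamma[v]=(\sqrt{v_{ij}}\,G_{ij})$, where $G$ is one $n\times n$ GUE matrix. Put $\pi(v,\lambda)=\PP(\lambda_{\max}(\Gamma[v])\le\lambda)$.

\begin{lemma}\label{lcomp}
Suppose that $|v_{ij}-v'_{ij}|\le\delta^2\le1$, that $v'_{ij}\le M$, and that $v'_{ii}\ge m>0$. Then, for $|\lambda|\le M$,
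\[
\pi(v',\lambda+C\delta)\ge\tfrac14\pi(v,\lambda),\qquad C=C(m,M).
\]
\end{lemma}

\begin{proof}
First assume that $v_{ii}\le v'_{ii}$ for all $i$, and that $\pi(v,\lambda)>0$. Realize the two matrices as $\Gamma_0+E$ and $\Gamma_0+E'$. Here $\Gamma_0,E,E'$ are independent, with the entrywise profiles $\min(v,v')$, $(v-v')_+$ and $(v'-v)_+$. The diagonal of $E$ vanishes.

The event $B=\{\Gamma_0+E\le\lambda\}$ is convex in the Gaussian entries. It is invariant under simultaneous conjugation by diagonal unitaries, so $\E[E|B]=0$. Before conditioning, $\langle\xi,E\xi\rangle$ has variance at most $\delta^2/n$. By (\ref{subg}) and Lemma \ref{lnet}, $\PP(\|E\|\le8\delta\,|B)\ge1/2$. Independently, $\PP(\|E'\|\le8\delta)\ge1/2$. This gives the assertion with $C=16$.

In general, apply this argument to $(1+\delta^2/m)v'$, whose diagonal dominates that of $v$, and rescale.
\end{proof}

Let $\sigma:[0,1]^2\to[0,\infty)$ be continuous and symmetric, with $\sigma(t,t)>0$ for all $t$. It may vanish away from the diagonal, as it does for band matrices. Consider the step profile
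\[
v^{k,N}_{ij}=\sigma\big(\lceil i/N\rceil/k,\lceil j/N\rceil/k\big),\qquad1\le i,j\le kN .
\]
Then $\Gamma[v^{k,N}]$ is a Kronecker matrix with $A_0=0$ and $d=k^2$. Its coefficients are the matrices $e_{aa}$, $(e_{ab}+e_{ba})/\sqrt2$ and $\mathrm i(e_{ab}-e_{ba})/\sqrt2$ for $a<b$, each multiplied by the corresponding $(\sigma(a/k,b/k)/k)^{1/2}$. Their span contains the identity, so $\lambda_-=-\infty$. Let $I_k$ be its rate function (\ref{rate}).

\begin{theorem}
Let $\Gamma_n=\Gamma[(\sigma(i/n,j/n))_{i,j\le n}]$. For every $\lambda\in\R$ the following two limits exist, are finite, and are equal:
\[
\lim_{n\to\infty}n^{-2}\log\PP(\lambda_{\max}(\Gamma_n)\le\lambda)=-\lim_{k\to\infty}k^{-2}I_k(\lambda).
\]
\end{theorem}

\begin{proof}
Let $\underline J(\lambda)$ and $\overline J(\lambda)$ be the lower and upper limits of $-n^{-2}\log\PP(\lambda_{\max}(\Gamma_n)\le\lambda)$. Restrict $\lambda$ to a bounded interval, and put $N=\lfloor n/k\rfloor$. Passing to a principal submatrix does not increase the largest eigenvalue. So Lemma \ref{lcomp} and the uniform continuity of $\sigma$ give $\varepsilon_k\to0$ such that, for large $k$ and then large $n$,
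\[
\tfrac14\pi(v^{k,N+1},\lambda-\varepsilon_k)\le\PP(\lambda_{\max}(\Gamma_n)\le\lambda)\le4\pi(v^{k,N},\lambda+\varepsilon_k).
\]
By Theorem \ref{ttail},
\begin{equation}\label{sand}
k^{-2}I_k(\lambda+\varepsilon_k)\le\underline J(\lambda)\le\overline J(\lambda)\le k^{-2}I_k(\lambda-\varepsilon_k).
\end{equation}
Hence $\overline J$ is finite, and $\overline J(\lambda')\le\underline J(\lambda)$ whenever $\lambda'>\lambda$. Gaussian measures are log-concave and $\lambda_{\max}$ is convex, so $\overline J$ is convex, and therefore continuous. It follows that $\underline J=\overline J$. Finally, (\ref{sand}) places $k^{-2}I_k(\lambda)$ between $\overline J(\lambda+\varepsilon_k)$ and $\overline J(\lambda-\varepsilon_k)$.
\end{proof}

\end{document}
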